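# A short proof of weighted Sobolev solvability for Poisson's equation in non-smooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seo proved that the equation $\Delta u-\lambda u=f$ is uniquely solvable in weighted Sobolev spaces of every real order, on every open set admitting the Hardy inequality, with weights given by powers of a superharmonic function. We give a short, self-contained proof of this theorem in full generality. The admissible exponents form an open square. The maximum principle shows that a single resolvent is a contraction at the four corners, and the Hardy inequality shows that it is a strict contraction at the center. Hölder's inequality then gives the key estimate at every interior point. The rest follows from the Hahn–Banach theorem and one local parametrix.

## 1. Introduction

We study the Poisson equation
$$
\Delta u-\lambda u=f\quad\text{in }\Omega\qquad(\lambda\ge0)\tag{1.1}
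$$
with the zero Dirichlet condition, in a nonempty open set $\Omega\subsetneq\mathbb R^d$. Let $\rho(x):=d(x,\partial\Omega)$. We assume nothing about $\Omega$ except the Hardy inequality
$$
\int_\Omega |v|^2\rho^{-2}\,dx\le \mathrm C_0\int_\Omega|\nabla v|^2\,dx\qquad\text{for all }v\in C_c^\infty(\Omega).\tag{1.2}
$$

Seo [11, Theorem 3.14] showed that every superharmonic Harnack function $\psi$ on such a set gives a scale of weighted Sobolev spaces in which (1.1) is uniquely solvable. The weights are $\psi^{-\mu}$ times powers of $\rho$, where
$$
1<p<\infty,\qquad -\frac1p<\mu<1-\frac1p.\tag{1.3}
$$
This paper gives a simpler proof of that result, which is stated below as Theorem 3.3. We obtain the same range of parameters and the same dependence of the constant.

### 1.1. Historical remarks and overview of the proof

**Historical remarks.** By the work of Jerison and Kenig [4], unweighted $W^1_p$-solvability fails for large $p$ even in Lipschitz domains. Krylov [6] obtained solvability for all $p$ in the half space by using powers of $\rho$ as weights, and Lototsky [8] studied the corresponding spaces on general domains. Kim [5] used (1.2) to treat non-smooth domains for a small range of weights. Superharmonic weights and the range (1.3) are due to Seo [10, 11].

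**Remark on the original proof.** In [11], the zeroth-order estimate comes from testing (1.1) with $|u|^{p-2}u\,\psi^{-\mu p}$. This takes three weighted integral inequalities, a case distinction on the sign of $\mu$, and a chain rule across the zero set of $u$. Solutions are constructed by monotone limits on smooth subdomains. The passage to all orders uses density and duality theorems for the weighted spaces, together with a representation of the data in divergence form. None of these steps is needed here.

**Overview of the proof.** Put $L:=\lambda-\Delta$ and $dm:=\rho^{-2}dx$. On a relatively compact open subset of $\Omega$, consider the Dirichlet resolvent
$$
T:=(1+\rho^2L)^{-1}.
$$
In the coordinates $(t,a)=(1/p,\ \mu+1/p)$, the range (1.3) is the open unit square. The operator $T$ is positive and symmetric with respect to $m$, and it satisfies $T1\le1$ and $T\psi\le\psi$. These facts bound its norm by $1$ at the four corners. At the center, (1.2) bounds its norm by $\mathrm C_0/(1+\mathrm C_0)$. By log-convexity the norm is less than $1$ at every interior point. The identity
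$$
u=T(u+\rho^2Lu)
$$
then gives the zeroth-order estimate at once.

It is essential to interpolate $T$ and not $(\rho^2L)^{-1}$, which can be unbounded at the corners. For instance, on the half line with $\lambda=0$, the latter operator sends the constant $1$ to $\int_0^\infty\min(x,y)\,y^{-2}dy=\infty$.

Existence at order zero follows by duality, since the square is symmetric about its center. In Section 3, the whole-space operators $(L+e^{-2n})^{-1}$, applied on the layers $\rho\simeq e^n$, reduce every order to order zero.

**Sources of the ideas.** The use of (1.2) as a spectral gap relative to $\rho^{-2}dx$ goes back to Ancona [2]. See also Ammann, Große and Nistor [1] for an $L_2$-theory with small weight exponents.

The closest precedent we know for Lemma 2.2 is Pinchover [9, Theorem 3.1]. He bounds Green operators on $L_p$-spaces built from positive solutions, by applying Stein's interpolation theorem [12] between $L_1$ and $L_\infty$. For $T$, such endpoint bounds give only a norm of at most $1$. Passing from a gap in $L_2$ to a gap in $L_p$ is classical for Markov operators (see [3]), and we do this in $p$ and $\mu$ simultaneously.

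Lemma 3.2 is a form of the multiplier properties in [8]. Lemma 3.4(1) is Krylov's localization argument [6], as in [11, Lemma 3.18]. The Hahn–Banach and parametrix constructions are standard devices. We prove all of these statements below, and use no result of [10, 11].

### 1.2. Notation

- Functions are real-valued, and $p':=p/(p-1)$.
- $L:=\lambda-\Delta$ with $\lambda\ge0$, and $dm:=\rho^{-2}dx$.
- $\mathring W^1_2(U)$ is the closure of $C_c^\infty(U)$ in $W^1_2(U)$.
- Equations are understood in the sense of distributions.
- $N$ is a constant that may change from line to line and never depends on $\lambda$. We write $A\simeq B$ if $N^{-1}B\le A\le NB$.

## 2. The key estimate

We first recall the weights of [11].

**Definition 2.1.** A measurable function $\psi:\Omega\to(0,\infty)$ is a *superharmonic Harnack function* if it is locally integrable, $\Delta\psi\le0$, and the ratio $\operatorname{ess\,sup}\psi/\operatorname{ess\,inf}\psi$ over $B(x,\rho(x)/2)$ is bounded uniformly in $x\in\Omega$.

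A positive function $\Psi\in C^\infty(\Omega)$ is a *regularization* of $\psi$ if there are constants $\mathrm C_2=(C^{(k)})_{k\ge1}$ and $\mathrm C_3$ such that
$$
|D^k\Psi|\le C^{(k)}\rho^{-k}\Psi\quad(k\ge1),\qquad \mathrm C_3^{-1}\Psi\le\psi\le \mathrm C_3\Psi\quad\text{a.e.}\tag{2.1}
$$

From now on we assume (1.2) and (1.3), and we fix such $\psi$ and $\Psi$. We write
$$
\|g\|_{p,\mu}:=\|\Psi^{-\mu}g\|_{L_p(\Omega,m)},
$$
$$
\kappa:=\frac{\mathrm C_0}{1+\mathrm C_0}\in(0,1),\qquad \sigma:=2\min\Big\{\frac1p,\ \frac1{p'},\ \frac1p+\mu,\ \frac1{p'}-\mu\Big\}\in(0,1].
$$

Let $U$ be a bounded open set with $\overline U\subset\Omega$. Since $\rho$ is bounded above and away from zero on $U$, the form
$$
\mathcal E(v,h):=\int_U(\nabla v\cdot\nabla h+\lambda vh)\,dx+\int_U vh\,dm
$$
is an equivalent inner product on $\mathring W^1_2(U)$. For $g\in L_2(U)$, the Riesz representation theorem gives a unique $Tg\in\mathring W^1_2(U)$ with
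$$
\mathcal E(Tg,h)=\int_U gh\,dm\qquad\text{for all }h\in\mathring W^1_2(U).\tag{2.2}
$$

**Lemma 2.2 (Strict contraction).** *Let $\phi$ be smooth and positive, with $\Delta\phi\le0$, on a neighborhood of $\overline U$. Then for every bounded measurable $g$,*
$$
\|\phi^{-\mu}Tg\|_{L_p(U,m)}\le\kappa^\sigma\|\phi^{-\mu}g\|_{L_p(U,m)}.
$$

*Proof.* All integrals are over $U$.

**Step 1. Three properties of $T$.** First, $T$ is symmetric on $L_2(U,m)$, because $\int h\,Tg\,dm=\mathcal E(Th,Tg)$.

Second, (1.2) extends to $\mathring W^1_2(U)$ by density. Hence $\kappa^{-1}\int|Tg|^2dm\le\mathcal E(Tg,Tg)=\int g\,Tg\,dm$, and so
$$
\|Tg\|_{L_2(U,m)}\le\kappa\|g\|_{L_2(U,m)}.\tag{2.3}
$$

Third, let $w$ be one of the functions $0$, $1$, $\phi$, so that $w\ge0$ and $Lw\ge0$. Suppose $g\le w$. Then $h:=(Tg-w)_+$ belongs to $\mathring W^1_2(U)$, and
$$
\mathcal E(h,h)=\mathcal E(Tg-w,h)=\int(g-w)h\,dm-\int (Lw)h\,dx\le0 .
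$$
Thus $Tg\le w$. Consequently,
$$
T\text{ preserves order},\qquad T1\le1,\qquad T\phi\le\phi.\tag{2.4}
$$

**Step 2. Four corners and the center.** Let $F,G\ge0$ be bounded, with $\int F\phi\,dm=\int G\phi\,dm=1$. For $(t,a)\in[0,1]^2$, put
$$
I(t,a):=\int\phi^{1-a}G^{1-t}\;T(\phi^aF^t)\,dm\qquad(0^0:=1).
$$
By (2.4) and the symmetry of $T$,
$$
\begin{aligned}
I(0,0)&=\int\phi G\,T1\,dm\le1, &\qquad I(0,1)&=\int G\,T\phi\,dm\le1,\\
I(1,1)&=\int\phi F\,T1\,dm\le1, & I(1,0)&=\int F\,T\phi\,dm\le1.
\end{aligned}
$$
By (2.3) and the Cauchy–Schwarz inequality, $I(\frac12,\frac12)\le\kappa$.

The function $I$ is log-convex. To see this, let $g_0,g_1\ge0$ be bounded and let $0<\tau<1$. Apply $T$ to Young's inequality
$$
g_0^{1-\tau}g_1^\tau\le(1-\tau)c^{-\tau}g_0+\tau c^{1-\tau}g_1,
$$
and take the pointwise infimum over rational $c>0$. This gives $T(g_0^{1-\tau}g_1^\tau)\le(Tg_0)^{1-\tau}(Tg_1)^\tau$ a.e. Hölder's inequality now yields
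$$
I\big((1-\tau)q_0+\tau q_1\big)\le I(q_0)^{1-\tau}I(q_1)^\tau\qquad\text{for }q_0,q_1\in[0,1]^2.
$$

It follows that $I\le1$ on the whole square. By the choice of $\sigma$, the point $(\frac1p,\mu+\frac1p)$ equals $\sigma(\frac12,\frac12)+(1-\sigma)q$ for some $q\in[0,1]^2$. Therefore
$$
I\big(\tfrac1p,\ \mu+\tfrac1p\big)\le\kappa^\sigma .
$$

**Step 3. Conclusion.** Let $g,h$ be bounded, with $\|\phi^{-\mu}g\|_{L_p(U,m)}=\|\phi^{\mu}h\|_{L_{p'}(U,m)}=1$. Choose $F:=|\phi^{-\mu}g|^p/\phi$ and $G:=|\phi^\mu h|^{p'}/\phi$. Then
$$
\Big|\int h\,Tg\,dm\Big|\le\int|h|\,T|g|\,dm=I\big(\tfrac1p,\ \mu+\tfrac1p\big)\le\kappa^\sigma .
$$
Taking the supremum over $h$ proves the lemma. ∎

**Theorem 2.3.** *There is $N=N(p,\mu,\mathrm C_0,\mathrm C_3)$ such that*
$$
\|u\|_{p,\mu}\le N\|\rho^2Lu\|_{p,\mu}\qquad\text{for all }u\in C_c^\infty(\Omega).
$$

*Proof.* Choose $U$ as above containing $\operatorname{supp}u$. Let $\phi$ be the convolution of $\psi$ with a nonnegative mollifier of small radius. Then $\phi$ is smooth, positive and superharmonic near $\overline U$. Since $\Psi$ is continuous and positive, (2.1) gives
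$$
(2\mathrm C_3)^{-1}\Psi\le\phi\le2\mathrm C_3\Psi\quad\text{on }U
$$
once the radius is small enough.

By (2.2), $u=T(u+\rho^2Lu)$. Lemma 2.2 therefore gives
$$
(1-\kappa^\sigma)\|\phi^{-\mu}u\|_{L_p(U,m)}\le\kappa^\sigma\|\phi^{-\mu}\rho^2Lu\|_{L_p(U,m)}.
$$
It remains to replace $\phi$ by $\Psi$. ∎

**Lemma 2.4 (Existence at order zero).** *If $\|\rho^2f\|_{p,\mu}<\infty$, then $Lu=f$ has a solution with $\|u\|_{p,\mu}\le N\|\rho^2f\|_{p,\mu}$, where $N=N(p,\mu,\mathrm C_0,\mathrm C_3)$.*

*Proof.* The pair $(p',-\mu)$ also satisfies (1.3). By Hölder's inequality and Theorem 2.3, every $\varphi\in C_c^\infty(\Omega)$ satisfies
$$
\Big|\int_\Omega f\varphi\,dx\Big|\le\|\rho^2f\|_{p,\mu}\|\varphi\|_{p',-\mu}\le N\|\rho^2f\|_{p,\mu}\|\rho^2L\varphi\|_{p',-\mu}.
$$
So $\rho^2L\varphi\mapsto\int f\varphi\,dx$ is a well-defined linear functional, bounded for the norm $\|\cdot\|_{p',-\mu}$. By the Hahn–Banach theorem and $L_p$-duality, it is given by integration against $u\,dm$ for some $u$ with the stated bound. This means that $\int u\,L\varphi\,dx=\int f\varphi\,dx$ for all $\varphi$. ∎

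## 3. Weighted Sobolev spaces and solvability

### 3.1. The weighted spaces

Let $H^s_p$ be the Bessel potential space on $\mathbb R^d$, with norm $\|(1-\Delta)^{s/2}v\|_{L_p}$. We use the following textbook facts, valid for all $s\in\mathbb R$ (see [7, Chapter 13] or [13]).

- $H^s_p$ embeds continuously in $H^{s_0}_p$ for $s_0\le s$, and $\bigcap_sH_p^s\subset C^\infty(\mathbb R^d)$.
- Each $D_i:H_p^{s+1}\to H_p^s$ is bounded, and each dilation $v\mapsto v(c\,\cdot)$, $c>0$, is bounded on $H^s_p$.
- Multiplication by a smooth function $a$ has norm at most $N(d,p,s)\|a\|_{C^k}$ on $H^s_p$, where $k$ depends only on $d,p,s$.

For $n\in\mathbb Z$, put
$$
[v]_{s,n}:=\|v(e^n\cdot)\|_{H^s_p},\qquad M_n:=L+e^{-2n}.
$$
The operator $M_n$ is invertible on tempered distributions, and
$$
[M_n^{-1}g]_{s+2,n}\le2e^{2n}[g]_{s,n}.\tag{3.1}
$$
Indeed, rescaling turns $M_n$ into $e^{-2n}(\nu-\Delta)$ with $\nu=1+\lambda e^{2n}$. The operator $\nu(\nu-\Delta)^{-1}$ is convolution with a probability density. Hence $(1-\Delta)(\nu-\Delta)^{-1}=1-(\nu-1)(\nu-\Delta)^{-1}$ has norm at most $2$ on $H^s_p$.

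The weighted spaces are defined using two fixed functions. The first is a regularized distance $\tilde\rho\in C^\infty(\Omega)$, which satisfies $\tilde\rho\simeq\rho$ and $|D^k\tilde\rho|\le N\rho^{1-k}$ with constants depending only on $d$ and $k$. The second is a nonnegative $\zeta\in C_c^\infty(0,\infty)$, supported in $[e^{-1},e]$, with $\sum_{n\in\mathbb Z}\zeta(e^nt)=1$ for $t>0$. As in [11], dependence on $\zeta$ is not displayed.

Put $\zeta_n:=\zeta(e^{-n}\tilde\rho)1_\Omega$. These functions are smooth on $\mathbb R^d$, sum to $1$ on $\Omega$, and satisfy $|D^k\zeta_n|\le N(d,k)e^{-nk}$.

**Definition 3.1.** For $s,\theta\in\mathbb R$, the space $H^s_{p,\theta}(\Omega)$ consists of the distributions $f$ on $\Omega$ with
$$
\|f\|^p_{H^s_{p,\theta}(\Omega)}:=\sum_{n\in\mathbb Z}e^{n\theta}[\zeta_nf]^p_{s,n}<\infty .
$$
The space $\Psi^\mu H^s_{p,\theta}(\Omega)$ consists of those $f$ with $\Psi^{-\mu}f\in H^s_{p,\theta}(\Omega)$, and has the norm $\|\Psi^{-\mu}f\|_{H^s_{p,\theta}(\Omega)}$.

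These spaces decrease as $s$ increases, with continuous embeddings. Since $\sum_n\zeta_n^p\simeq1$ on $\Omega$, and $\rho\simeq e^n$ on $\operatorname{supp}\zeta_n$, we have
$$
\|f\|_{H^0_{p,\theta}(\Omega)}^p\simeq\int_\Omega|f|^p\rho^{\theta-d}\,dx.\tag{3.2}
$$

We need only one further property of these spaces. Call a sequence of differential operators
$$
Q_n=\sum_{|\alpha|\le k}a_{n,\alpha}\,e^{n|\alpha|}D^\alpha\qquad(n\in\mathbb Z)
$$
a *layer family of order $k$* if each $a_{n,\alpha}\in C^\infty(\mathbb R^d)$ is supported in $\{x\in\Omega:e^{n-2}\le\tilde\rho(x)\le e^{n+2}\}$, and if $|D^ja_{n,\alpha}|\le K_je^{-nj}$ for all $j\ge0$, with constants $K_j$ independent of $n$.

**Lemma 3.2.** *Let $(Q_n)$ be a layer family of order $k$. For $v\in H^{s+k}_{p,\theta}(\Omega)$ and $v_n\in H^{s+k}_p$,*
$$
\sum_ne^{n\theta}[Q_nv]^p_{s,n}\le N\|v\|^p_{H^{s+k}_{p,\theta}(\Omega)},\tag{3.3}
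$$
$$
\Big\|\sum_nQ_nv_n\Big\|^p_{H^s_{p,\theta}(\Omega)}\le N\sum_ne^{n\theta}[v_n]^p_{s+k,n},\tag{3.4}
$$
*where $N=N(d,p,s,\theta,k,(K_j))$. The sum on the left of (3.4) is locally finite in $\Omega$.*

*Proof.* After rescaling, the facts listed above give
$$
[Q_nw]_{s,n}\le N[w]_{s+k,n},\qquad [\zeta_nw]_{s,n}\le N[w]_{s,n},
$$
and also $[w]_{s,n}\simeq[w]_{s,l}$ when $|n-l|\le3$. The support of $\zeta_l$ meets the supports of the coefficients of $Q_n$ only when $|n-l|\le3$. Hence
$$
[Q_nv]_{s,n}\le N\sum_{|l-n|\le3}[\zeta_lv]_{s+k,l},\qquad
\Big[\zeta_l\sum_nQ_nv_n\Big]_{s,l}\le N\sum_{|n-l|\le3}[v_n]_{s+k,n}.
$$
Take $p$-th powers and sum with the weights $e^{n\theta}$ and $e^{l\theta}$, respectively. ∎

### 3.2. Solvability of the Poisson equation

We can now state the main theorem.

**Theorem 3.3** (Seo [11, Theorem 3.14]). *Suppose that the open set $\Omega$ satisfies (1.2), and that $\Psi$ is a regularization of a superharmonic Harnack function $\psi$ on $\Omega$. Let $p$ and $\mu$ satisfy (1.3), let $\gamma\in\mathbb R$, and let $\lambda\ge0$. Then each $f\in\Psi^\mu H^\gamma_{p,d+2p-2}(\Omega)$ determines exactly one solution $u\in\Psi^\mu H^{\gamma+2}_{p,d-2}(\Omega)$ of (1.1). This solution satisfies*
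$$
\|u\|_{\Psi^\mu H^{\gamma+2}_{p,d-2}(\Omega)}+\lambda\|u\|_{\Psi^\mu H^{\gamma}_{p,d+2p-2}(\Omega)}\le N\|f\|_{\Psi^\mu H^{\gamma}_{p,d+2p-2}(\Omega)},\tag{3.5}
$$
*with $N=N(d,p,\gamma,\mu,\mathrm C_0,\mathrm C_2,\mathrm C_3)$.*

We move the weight into the operator. Put
$$
X^s:=H^s_{p,d-2}(\Omega),\qquad Y^s:=H^s_{p,d+2p-2}(\Omega),
$$
$$
Av:=\Psi^{-\mu}L(\Psi^\mu v)=Lv+b\cdot\nabla v+cv,
$$
where
$$
b=-2\mu\frac{\nabla\Psi}\Psi,\qquad c=-\mu\frac{\Delta\Psi}\Psi-\mu(\mu-1)\frac{|\nabla\Psi|^2}{\Psi^2}.
$$
By (2.1) and the quotient rule,
$$
|D^kb|\le N\rho^{-1-k},\qquad|D^kc|\le N\rho^{-2-k},\qquad N=N(d,k,\mu,\mathrm C_2).\tag{3.6}
$$

The next lemma allows us to change the order of both the solution and the data.

**Lemma 3.4 (Parametrix).** *For $s,s_0\in\mathbb R$ there is $N=N(d,p,s,s_0,\mu,\mathrm C_2)$ with the following properties.*

1. *If $v\in X^{s_0}$ and $Av\in Y^s$, then*
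$$
\|v\|_{X^{s+2}}\le N\big(\|Av\|_{Y^s}+\|v\|_{X^{s_0}}\big).
$$
2. *For each $g\in Y^s$ there is $w\in X^{s+2}$ with*
$$
\|w\|_{X^{s+2}}+\|g-Aw\|_{Y^{s_0}}\le N\|g\|_{Y^s}.
$$

*Proof.* It suffices to treat $s_0=s+1$, because the spaces are nested. For general $s_0$ in (1), apply this case successively at the orders $s-j,\dots,s-1,s$, where $j\ge0$ is an integer with $s-j+1\le s_0$. For general $s_0$ in (2), apply this case again to the error $g-Aw$, repeat finitely many times, and add the resulting functions $w$.

Put $\eta_n:=\zeta_{n-1}+\zeta_n+\zeta_{n+1}$, so that $\eta_n\zeta_n=\zeta_n$. Define
$$
Q_nv:=e^{2n}\big(M_n(\zeta_nv)-\zeta_nAv\big),\qquad Q_n'v:=e^{2n}\big(\eta_nM_nv-A(\eta_nv)\big).
$$
In both expressions, the second derivatives of $v$ and the terms containing $\lambda$ cancel. By (3.6), $(Q_n)$ and $(Q_n')$ are layer families of order $1$ that do not depend on $\lambda$.

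(1) Since $\zeta_nv\in H_p^{s+1}$ is tempered, we have $\zeta_nv=M_n^{-1}(\zeta_nAv+e^{-2n}Q_nv)$. By (3.1),
$$
[\zeta_nv]_{s+2,n}\le2e^{2n}[\zeta_nAv]_{s,n}+2[Q_nv]_{s,n}.
$$
Sum the $p$-th powers with the weights $e^{n(d-2)}$, and use (3.3).

(2) Put $w_n:=M_n^{-1}(\zeta_ng)$ and $w:=\sum_n\eta_nw_n$. Since $g=\sum_n\eta_nM_nw_n$, we have
$$
g-Aw=\sum_nQ_n'(e^{-2n}w_n).
$$
Apply (3.4) to the families $(\eta_n)$ and $(Q_n')$, and then use (3.1):
$$
\|w\|^p_{X^{s+2}}+\|g-Aw\|_{Y^{s+1}}^p\le N\sum_ne^{n(d-2)}[w_n]^p_{s+2,n}\le N\|g\|^p_{Y^s}.\qquad∎
$$

*Proof of Theorem 3.3.* Put $v:=\Psi^{-\mu}u$ and $g:=-\Psi^{-\mu}f$. Equation (1.1) becomes $Av=g$, where $g\in Y^\gamma$ is given and $v\in X^{\gamma+2}$ is sought.

**Existence and estimate (3.5).** By Lemma 3.4(2) with $s_0=\max(\gamma,0)$, there is $w$ such that $g_0:=g-Aw$ satisfies
$$
\|w\|_{X^{\gamma+2}}+\|g_0\|_{Y^\gamma}+\|g_0\|_{Y^0}\le N\|g\|_{Y^\gamma}.
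$$
By (3.2) and Lemma 2.4 applied to $\Psi^\mu g_0$, there is $v_0$ with $Av_0=g_0$ and $\|v_0\|_{X^0}\le N\|g_0\|_{Y^0}$. Lemma 3.4(1) improves this to $\|v_0\|_{X^{\gamma+2}}\le N\|g\|_{Y^\gamma}$. Thus $v:=w+v_0$ solves $Av=g$, and $\|v\|_{X^{\gamma+2}}\le N\|g\|_{Y^\gamma}$.

The operators $e^{2n}\zeta_n(A-\lambda)$ form a layer family of order $2$ that does not depend on $\lambda$. So (3.3) gives
$$
\lambda\|v\|_{Y^\gamma}=\|g-(A-\lambda)v\|_{Y^\gamma}\le\|g\|_{Y^\gamma}+N\|v\|_{X^{\gamma+2}}\le N\|g\|_{Y^\gamma}.
$$
This proves (3.5).

**Uniqueness.** Suppose that $v\in X^{\gamma+2}$ and $Av=0$. By Lemma 3.4(1), $v$ belongs to every $X^s$, and in particular it is smooth. By (3.2), and by (3.3) with $Q_n=e^n\zeta_nD_i$, both $v$ and $\rho|\nabla v|$ belong to $L_p(\Omega,m)$. Hence $u=\Psi^\mu v$ satisfies $Lu=0$ and
$$
\big\||u|+\rho|\nabla u|\big\|_{p,\mu}<\infty.\tag{3.7}
$$

Take $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near the origin, and put
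$$
\chi_k(x):=\chi(e^{-k}x)\sum_{|n|\le k}\zeta_n(x).
$$
Then $\chi_k\in C_c^\infty(\Omega)$, and on each compact subset of $\Omega$ we have $\chi_k=1$ for all large $k$. Since $\rho\le Ne^k$ on $\operatorname{supp}\chi_k$, we also have $\rho|\nabla\chi_k|+\rho^2|\Delta\chi_k|\le N$ uniformly in $k$. Theorem 2.3, (3.7) and dominated convergence give
$$
\|\chi_ku\|_{p,\mu}\le N\big\|\rho^2(2\nabla\chi_k\cdot\nabla u+u\,\Delta\chi_k)\big\|_{p,\mu}\longrightarrow0\qquad(k\to\infty).
$$
By Fatou's lemma, $u=0$. ∎
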